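# Gap Distributions for Persistent Sites in Ising and Potts Chains: Renewal Representations

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the spatial distribution of the spins that have never flipped in the zero-temperature $q$-state Potts chain. At every time they form a renewal process. Its scaling limit is a regenerative set of dimension $1-2\theta$ when the persistence exponent $\theta$ is less than $1/2$, and a Poisson process otherwise. This establishes, as a limit theorem in distribution, the scaling law predicted by Manoj and Ray and by Bray and O'Donoghue. As an application, the probability that some spin of a large Ising ring never flips tends to $1/2$.

## 1 Introduction

### 1.1 Motivation

The zero-temperature $q$-state Potts chain is a Markov process on colourings of $\mathbb Z$. The initial colours are independent and uniform, and each site copies each of its two neighbours at rate $1/2$. The case $q=2$ is the Glauber–Ising chain.

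The domain walls start on each bond independently with probability $1-1/q$ and perform simple random walks. Two walls that meet annihilate with probability $1/(q-1)$, and otherwise coalesce. This description makes sense for every real $q\ge2$, and we allow these values.

A site is *persistent* at time $t$ if no wall has jumped over it. Let $\Pi_t$ be the set of persistent sites, and put $P(t)=\mathbb P(0\in\Pi_t)$. Derrida, Hakim and Pasquier [6] found that $P(t)$ decays like $t^{-\theta}$, where

$$
\theta=-\frac18+\frac2{\pi^2}\Big[\arccos\frac{2p-1}{\sqrt2}\Big]^2,\qquad p=\frac1q. \tag{1.1}
$$

As $p$ increases from $0$ to $1$, $\theta$ decreases from $1$ to $0$. It equals $3/8$ at $q=2$, and $1/2$ at $q_c=2.705\ldots$

The exponent has been confirmed rigorously in the continuum. Start coalescing Brownian motions from every point of $(0,\infty)$ and absorb them at $0$. Let $\mathcal N(\rho,\tau)$ count the absorptions during $(\rho,\tau]$, and set

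$$
\mathcal H(\rho,\tau)=\mathbb E\,p^{\mathcal N(\rho,\tau)}=\mathcal H(1,\tau/\rho).
$$

In the variable $\frac12\log t$ the absorption times form a stationary Pfaffian point process, with kernel derived from the density $\pi^{-1}\operatorname{sech}$. Thus $\mathcal H$ is a Fredholm Pfaffian with thinning parameter $1-p$.

**Theorem 1.1** (FitzGerald, Tribe, Zaboronski [8, Theorem 1, Corollary 6, Theorem 9]). *For every $p\in(0,1)$ there is $\kappa>0$ such that $\mathcal H(1,T)\sim\kappa\,T^{-\theta/2}$ as $T\to\infty$.*

Dornic and Conte [7] give a Painlevé VI representation of this one-site law.

Much less is known about how the persistent sites are arranged. Let $n(k,t)$ be the probability that $0$ and $k$ are consecutive points of $\Pi_t$. Manoj and Ray [12, 13] studied annihilating walks by simulation, and under the *independent interval approximation*, which treats successive gaps as independent. Bray and O'Donoghue [5] considered general $q$ and predicted

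$$
n(k,t)\approx t^{-2z}f(k/t^z),\qquad z=\max(\tfrac12,\theta). \tag{1.2}
$$

For $\theta<1/2$ the persistent sites should form a fractal of dimension $1-2\theta$, with $f(y)$ of order $y^{-2(1-\theta)}$ near $0$. For $\theta>1/2$ they should form isolated finite clusters. See [11] for a mean-field derivation and [4] for a review. To our knowledge these predictions have not been proved for any finite $q$.

### 1.2 Statement of the Main Results

Let $u_t(d)=\mathbb P(d\in\Pi_t\mid0\in\Pi_t)$. Our first result says that the independent interval approximation is exact.

**Theorem 1.2.** *For $x_1<\dots<x_k$,*

$$
\mathbb P(x_1,\dots,x_k\in\Pi_t)=P(t)\prod_{i=1}^{k-1}u_t(x_{i+1}-x_i).
$$

*Hence $\Pi_t$ is a stationary renewal process.*

**Theorem 1.3.** *The function $P$ is regularly varying with index $-\theta$. There is a continuous $U:(0,\infty]\to(0,\infty)$ such that*

$$
u_t(d)/P(t)\to U(y)\qquad\text{when } t\to\infty \text{ and } d/\sqrt t\to y\in(0,\infty].
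$$

*Moreover $U(\infty)=1$, and $U(y)\sim Ay^{-2\theta}$ as $y\to0$ for some $A>0$. The sequence $u_\infty(d)=\lim_tu_t(d)$ satisfies $u_\infty(d)\sim AP(d^2)$.*

**Theorem 1.4.** *Let $t\to\infty$. Random closed sets converge in law in the Fell topology.*

*(i) Let $2\le q<q_c$ and $\alpha=1-2\theta$. There is a driftless subordinator with Laplace exponent*

$$
\phi(\lambda)=\Big(\int_0^\infty e^{-\lambda y}U(y)\,dy\Big)^{-1},
$$

*and $\Pi_t/\sqrt t$ converges to the stationary version of its closed range. This set has Hausdorff dimension $\alpha$. If $\bar\nu$ is the tail of the Lévy measure, then at its continuity points*

$$
\sqrt t\sum_{k>y\sqrt t}n(k,t)\to\bar\nu(y).
$$

*As $y\to0$, $\bar\nu(y)\sim\frac{\sin\pi\alpha}{\pi A}\,y^{-\alpha}$.*

*(ii) Let $q\ge q_c$, and put $\Lambda_t=P(t)^{-1}\sum_{0\le d\le\sqrt t}u_\infty(d)$. Then $\Lambda_t$ is regularly varying with index $\theta$, and $\Lambda_t/\sqrt t\to\infty$. The set $\Pi_t/\Lambda_t$ converges to a Poisson process of unit rate, and*

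$$
\Lambda_t\sum_{k>y\Lambda_t}n(k,t)\to e^{-y}\qquad(y>0).
$$

This is (1.2) for the tail sums of $n(k,t)$, and it includes the critical case. We do not prove a local limit theorem in $k$, and we do not identify the slowly varying factor in $P(t)$. We also treat only the initial condition above, and not the other wall densities simulated in [12, 13].

On a ring, the renewal structure turns the persistence exponent into a probability.

**Theorem 1.5.** *Run the chain on a ring of $M$ sites with two colours, each site being initially $+$ with probability $p\in(0,1)$, independently. Let $a_M$ be the probability that some site is $+$ at all times. Then, with $\theta$ given by (1.1),*

$$
\lim_{M\to\infty}a_M=\max(0,\,1-2\theta).
$$

**Corollary 1.6.** *On a ring of $M$ sites, the probability that some spin never flips tends to $1/2$ for the Ising chain, and to $0$ for the Potts chain with $q\ge3$ colours.*

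Section 2 writes $u_t$ as a generating function for coalescing walks. Section 3 proves a ratio limit theorem for it. The method there combines Nummelin's splitting [14] with a decoupling of scales of the kind used for percolation arm events [9, 10]. Section 4 treats the gaps and Section 5 the ring. For regular variation and Karamata's theorems we refer to [3].

## 2 Preliminaries

### 2.1 Coalescing walks

Fix $p\in(0,1)$. Positive constants $c,C$ depend only on $p$.

Bond $k$ joins the sites $k-1$ and $k$. Give every bond two independent Poisson clocks of rate $1/2$, one for each direction. A *walker* jumps when a clock of its current bond rings, and $\gamma_k$ denotes the walker started on bond $k$. Walkers are independent until they meet, and then move together.

In the *segment* of length $d\le\infty$ we keep the walkers $1\le k\le d$ and stop them at $0$ or $d+1$. The side and time at which a walker stops is its *exit*. Walkers with the same exit have consecutive indices. Let $N_d(r,t)$ be the number of distinct exits during $(r,t]$, and put

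$$
H(r,t)=\mathbb E\,p^{N_\infty(r,t)},\qquad H(t)=H(0,t).
$$

**Lemma 2.1.** *Condition on the paths $\gamma_{m_1},\dots,\gamma_{m_j}$, where $m_1<\dots<m_j$. The $j+1$ groups of remaining walkers are conditionally independent. Each group can be realized by running its walkers on fresh clocks, and letting each walker follow a bounding path from the first time it touches one.*

*Proof.* The given paths depend only on the clocks along their own tracks, so the other clocks keep their law. A walker cannot cross a track without touching it. Until they touch a track, different groups therefore use disjoint clocks. ∎

We call the system run on the fresh clocks the *copy* of the group.

**Lemma 2.2.** *If $1\le a\le b\le d/2$, the expected number of distinct exits of $\gamma_a,\dots,\gamma_b$ is at most $C(1+\log(b/a))$.*

*Proof.* Let $\sigma$ be the meeting time of $\gamma_k$ and $\gamma_{k+1}$ on $\mathbb Z$. Since $\mathbb P(\sigma>s)\le Cs^{-1/2}$, we have $\mathbb P(\sigma>k^2)\le C/k$ and $\mathbb E\min(\sigma,k^2)\le Ck$. By Doob's inequality, either walker moves a distance $k$ before time $\min(\sigma,k^2)$ with probability at most $C/k$. So their exits differ with probability at most $C/k$. Sum over $k$. ∎

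The next lemma is a form of Arratia's invariance principle [1].

**Lemma 2.3.** *Let $L\to\infty$, $r/L^2\to\rho\in(0,\infty)$ and $t/L^2\to\tau\in(\rho,\infty]$.*

*(a) If $\tau<\infty$, then $H(r,t)\to\mathcal H(\rho,\tau)$.*

*(b) If $d<\infty$, $d/L\to y\in(0,\infty]$ and $\min(y,\tau)<\infty$, then $\mathbb E\,p^{N_d(r,t)}$ has a positive limit depending only on $(\rho,\tau,y)$. For $y=\infty$ the limit is $\mathcal H(\rho,\tau)^2$.*

*Proof.* Fix a small $\eta>0$. Outside an event whose limiting probability tends to $0$ with $\eta$, three things hold:

- walkers starting within $\eta L$ of an end have exited by time $r$;
- walkers starting farther than $L/\eta$ from the ends do not exit by time $t$;
- none of the remaining walkers exits before time $s=\eta^3L^2$.

Among the remaining walkers choose a mesh of width $h=\lfloor\delta L\rfloor$. Let $\sigma_h$ be the meeting time of two walkers started at distance $h$. Count the distinct positions at time $s$ by counting neighbours that have not met. The expected number of positions not occupied by a mesh walker is then at most

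$$
\frac{CL}{\eta}\Big(\mathbb P(\sigma_1>s)-\frac1h\,\mathbb P(\sigma_h>s)\Big).
$$

By the reflection principle and the local central limit theorem, this tends to $0$ as $L\to\infty$ and then $\delta\to0$.

So with probability close to one, all exits in $(r,t]$ are made by boundedly many mesh walkers. By Donsker's theorem these converge, together with their exits, to coalescing Brownian motions. Thus $N_d(r,t)$ converges in law to the corresponding Brownian count, which is finite. When $y=\infty$ the two ends are asymptotically independent. ∎

### 2.2 Product formula for the persistence probabilities

We use the familiar thinning relation between walls and coalescing walkers (see [6, 8]).

**Proposition 2.4.** *Let $p=1/q$. Theorem 1.2 holds, with*

$$
u_t(d)=\mathbb E\,p^{N_d(0,t)},\qquad P(t)=H(t)^2. \tag{2.1}
$$

*Proof.* Let each walker initially carry a wall with probability $1-p$, and apply the collision rule when walkers merge. Suppose that two merging walkers are independently empty with probability $p$. The merged walker is then empty with probability

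$$
p^2+\frac{(1-p)^2}{q-1}=p.
$$

By induction, given the paths, distinct exits are independently empty with probability $p$. So the probability that no wall leaves a segment by time $t$ is $\mathbb E\,p^{N_d(0,t)}$.

The sites $x_1,\dots,x_k$ cut $\mathbb Z$ into $k-1$ finite segments and two half-lines. These evolve independently until a wall leaves one of them, and the sites are all persistent exactly when none has. The probability is therefore

$$
H(t)^2\prod_i\mathbb E\,p^{N_{x_{i+1}-x_i}(0,t)}.
$$

This gives (2.1) and the product formula. By inclusion–exclusion, the gaps on either side of a persistent site are independent and identically distributed. ∎

For general $p\in(0,1)$ we take (2.1) as the definition of $u_t$ and $P$, with $u_t(0)=1$.

## 3 The two-point function

### 3.1 The generating function as a product

We study the left end of a segment and treat the rest as a boundary condition. A *frame* is a triple $\omega=(d,t,r')$ with $d,t\le\infty$ not both infinite, and $r'\ge0$. Its size is $|\omega|=\min(d,\sqrt t)$. We write $(\infty,t)$ when $d=\infty$.

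Given $r\ge0$, we *count* the left exits during $(r,t]$ and the right exits during $(r',t]$. Let $N$ be their number, and define

$$
Z_\omega(r)=\mathbb E\,p^N,\qquad \mathbb Q_{\omega,r}(E)=\mathbb E[p^N;E]/Z_\omega(r).
$$

For an integer $\ell\le|\omega|$, let $B_\ell=\{1,\dots,\ell\}\times[0,\ell^2]$. A walker is *$\ell$-inner* if it stays in $B_\ell$ until it exits on the left. It is *$\ell$-outer* if it never visits $B_\ell$. The inner walkers and their paths are determined by the clocks in $B_\ell$. The outer walkers and their paths are determined by the clocks outside $B_\ell$.

For $r\le\ell^2$, let $N^{\rm in}$ and $N^{\rm out}$ be the numbers of counted exits made by inner and by outer walkers. Put

$$
W(r,\ell)=\mathbb E\,p^{N^{\rm in}},\qquad V_\omega(\ell)=\mathbb E\,p^{N^{\rm out}}.
$$

The first does not depend on $\omega$. The second does not depend on $r$, because an outer walker can exit on the left only after time $\ell^2$. Comparing the sets of exits gives

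$$
W(r,\ell)\ge H(r,\ell^2),\qquad V_\omega(\ell)\ge Z_\omega(\ell^2). \tag{3.1}
$$

**Lemma 3.1.** *Let $r\le m^2$ and $1\le m\le\ell\le|\omega|/4$. Then*

$$
Z_\omega(r)\ge c\,W(r,\ell)\,V_\omega(\ell). \tag{3.2}
$$

*If the event $E$ depends only on the clocks in $B_\ell\setminus B_m$, then*

$$
\mathbb Q_{\omega,r}(E)\le C\,\mathbb P(E)/H(m^2,\ell^2). \tag{3.3}
$$

*Proof.* With probability at least $c$, the walker $\gamma_{\lceil\ell/2\rceil}$ is $\ell$-inner and $\gamma_{2\ell}$ is $\ell$-outer. Condition on two such paths and apply Lemma 2.1.

A walker of the left group that does not touch the first path is inner in its copy. A walker of the right group that does not touch the second path is outer in its copy. Hence

$$
N\le2+N^{\rm in}+N^{\rm out}+R,
$$

where $R$ is the number of exits of the middle copy, and the last three terms come from independent copies. By Lemma 2.2 and Jensen's inequality, $\mathbb E\,p^R\ge c$. This proves (3.2).

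The exits of $m$-inner walkers are different from those of $\ell$-outer walkers. These two families and the event $E$ depend on disjoint clocks, so

$$
\mathbb E[p^N;E]\le W(r,m)\,\mathbb P(E)\,V_\omega(\ell).
$$

Dividing by (3.2) at scale $m$ gives $\mathbb Q_{\omega,r}(E)\le C\,\mathbb P(E)\,V_\omega(\ell)/V_\omega(m)$. Finally, (3.1) and (3.2) give

$$
V_\omega(m)\ge Z_\omega(m^2)\ge c\,H(m^2,\ell^2)\,V_\omega(\ell).\qquad∎
$$

### 3.2 Changing the frame

The next lemma says that the effect of the early exits hardly depends on a large frame.

**Lemma 3.2.** *For every $\varepsilon>0$ there are $r_0$ and $\Gamma$ such that, if $r\ge r_0$ and $|\omega|,|\omega'|\ge\Gamma\sqrt r$, then*

$$
\left|\frac{Z_\omega(0)\,Z_{\omega'}(r)}{Z_\omega(r)\,Z_{\omega'}(0)}-1\right|\le\varepsilon .
$$

*Proof.* Take large integers $K$ and $J$, and put $m_j=K^{2j}\lceil\sqrt r\,\rceil$ for $0\le j\le J$. Assume that both frames have size at least $8m_J$. Call $j<J$ *good* if $\gamma_{m_j}$ is $Km_j$-inner and $\gamma_{m_{j+1}}$ is $Km_j$-outer.

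*Step 1: most indices are good.* Let $\mathbb Q$ be any of the four measures with cutoff $0$ or $r$ and frame $\omega$ or $\omega'$. Write $m=m_j$.

Let $\tilde\gamma$ start at $m+1$ and follow the clocks, except that up to time $m^2$ it does not jump left from $m+1$. It uses no clock of $B_m$, and $\gamma_m\le\tilde\gamma$. Let $E_1$ be the event that $\tilde\gamma$ is not $Km$-inner. This event depends on the clocks in $B_{Km}\setminus B_m$. The maximum of $\tilde\gamma$ up to time $m^2$ has mean at most $Cm$, and afterwards $\tilde\gamma$ is a simple random walk stopped at $0$. The gambler's ruin estimates give $\mathbb P(E_1)\le C/K$.

Let $E_2$ be the event that $\gamma_{K^2m}$ leaves $(Km,2K^2m]$ by time $(Km)^2$. It depends on the clocks in $B_{2K^2m}\setminus B_{Km}$. Kolmogorov's inequality gives $\mathbb P(E_2)\le C/K^2$.

The index $j$ is good outside $E_1\cup E_2$. When (3.3) is applied to these events, its denominators tend to $\mathcal H(1,K^2)$ and $\mathcal H(1,4K^2)$ as $m\to\infty$, by Lemma 2.3. Both limits are at least $cK^{-\theta}$, by Theorem 1.1. Hence, for $r\ge r_0(K)$,

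$$
\mathbb Q(j\text{ is not good})\le\delta_K:=CK^{\theta-1}. \tag{3.4}
$$

Since $\theta<1$, we have $\delta_K\to0$.

*Step 2: splitting.* Assign each exit to the leftmost walker that makes it. By Lemma 2.1,

$$
\mathbb E[p^N\mid\gamma_{m_0},\dots,\gamma_{m_J}]=w(\gamma_{m_0})\prod_{j=0}^{J-1}k_j(\gamma_{m_j},\gamma_{m_{j+1}})\;v(\gamma_{m_J}). \tag{3.5}
$$

Here $w$, $k_j$ and $v$ account for the counted exits assigned to indices in $[1,m_0]$, in $(m_j,m_{j+1}]$ and beyond $m_J$. The number assigned to $(m_j,m_{j+1}]$ is at most one more than the number of exits of the copy. Lemma 2.2 and Jensen's inequality therefore give $c_K\le k_j\le1$, with $c_K>0$ depending only on $K$ and $p$.

Weight the law of the $J+1$ paths by (3.5). Given the paths, *mark* each good index $j$ independently with probability $c_K/k_j$. Call the resulting measure $\mu_{r,\omega}$. Its total mass is $Z_\omega(r)$.

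Restrict this measure to the event that $j$ is marked. The factor $k_j$ is then replaced by the constant $c_K$. The paths with index at most $j$ are $Km_j$-inner and the others are $Km_j$-outer, so the two families are determined by disjoint clocks. The factors $w$ and $k_i$ with $i<j$ concern only inner walkers, and do not depend on the frame. The factors $v$ and $k_i$ with $i>j$ concern only outer walkers, and do not depend on the cutoff. Thus

$$
\mu_{r,\omega}\big|_{\{j\text{ marked}\}}=\mu^-_{j,r}\otimes\mu^+_{j,\omega}, \tag{3.6}
$$

where the marks before $j$ belong to the first factor. The same holds with cutoff $0$, and with frame $\omega'$.

*Step 3: switching.* Under $\mu_{0,\omega}\otimes\mu_{r,\omega'}$, consider the event that $j$ is the first index marked in both samples. By (3.6) its mass is

$$
(\mu^-_{j,0}\otimes\mu^-_{j,r})(\text{no common mark before }j)\cdot\|\mu^+_{j,\omega}\|\,\|\mu^+_{j,\omega'}\|,
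$$

where $\|\cdot\|$ denotes total mass. This is symmetric in $\omega$ and $\omega'$. Summing over $j$ gives

$$
Z_\omega(0)\,Z_{\omega'}(r)\,\pi=Z_{\omega'}(0)\,Z_\omega(r)\,\pi',
$$

where $\pi$ and $\pi'$ are the probabilities of a common mark under the two normalized product measures.

By (3.4) and Markov's inequality, with probability at least $1-4\delta_K$, at least half of the indices are good in both samples. Given the paths, each such index is independently a common mark with probability at least $c_K^2$. So $\pi$ and $\pi'$ are both at least

$$
1-4\delta_K-(1-c_K^2)^{J/2}.
$$

Choose first $K$ and then $J$ large. ∎

### 3.3 Diffusive scaling

**Proposition 3.3.** *For every $p\in(0,1)$, $P$ is regularly varying with index $-\theta$. There is a continuous $\Upsilon:[0,\infty]\to(0,\infty)$, with $\Upsilon(0)=1$, such that*

$$
\frac{u_t(d)}{P(\min(d^2,t))}\to\Upsilon(\tau)\qquad\text{when } d,t\to\infty \text{ and } t/d^2\to\tau.
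$$

*The value $t=\infty$ is allowed. For all $d,t\ge1$,*

$$
u_t(d)\le C\,P(\min(d^2,t)). \tag{3.7}
$$

*Proof.* Fix $\lambda,\varepsilon>0$, and let $r=\rho t$ with $\rho$ small. Apply Lemma 3.2 to the frames $(\infty,\lambda t)$ and $(\infty,t)$. For large $t$,

$$
\frac{H(\lambda t)}{H(t)}=(1+O(\varepsilon))\,\frac{H(r,\lambda t)}{H(r,t)}.
$$

The last ratio tends to $\mathcal H(1,\lambda/\rho)/\mathcal H(1,1/\rho)$ by Lemma 2.3. This in turn tends to $\lambda^{-\theta/2}$ as $\rho\to0$, by Theorem 1.1. So $P=H^2$ is regularly varying with index $-\theta$.

Now let $L=\min(d,\sqrt t)$ and $r=\rho L^2$. Reflecting the segment shows that $Z_{(d,t,0)}(r)=Z_{(d,t,r)}(0)$. We can therefore apply Lemma 3.2 once at each end, comparing with the frame $(\infty,L^2)$. For small $\rho$ and large $L$,

$$
\frac{u_t(d)}{H(L^2)^2}=(1+O(\varepsilon))\,\frac{\mathbb E\,p^{N_d(r,t)}}{H(r,L^2)^2}.
$$

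By Lemma 2.3 the fraction on the right has a positive limit depending only on $\tau$ and $\rho$, and this limit is $1$ when $\tau=0$. As $\varepsilon$ is arbitrary, the left side has a finite positive limit $\Upsilon(\tau)$, with $\Upsilon(0)=1$.

The convergence holds along every admissible sequence. A diagonal argument then shows that $\Upsilon$ is continuous. Compactness of $[0,\infty]$ gives (3.7) for large $L$, and for bounded $L$ it is trivial. ∎

Theorem 1.3 follows, with $A=\Upsilon(\infty)$ and $U(y)=\Upsilon(y^{-2})\max(1,y^{-2\theta})$.

Suppose that $\theta<1/2$. By (3.7) and Potter's bounds, for every $\varepsilon>0$ we have

$$
u_t(d)/P(t)\le C_\varepsilon\max\big(1,(d/\sqrt t)^{-2\theta-\varepsilon}\big)\qquad(d,t\ge1).
$$

Also $\sqrt t\,P(t)\to\infty$. Dominated convergence now gives, for bounded piecewise continuous $g$ with exponential decay,

$$
\frac1{\sqrt t\,P(t)}\sum_{d\ge0}u_t(d)\,g(d/\sqrt t)\to\int_0^\infty U(y)\,g(y)\,dy. \tag{3.8}
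$$

## 4 The distribution of the gaps

### 4.1 The gaps as jumps of a subordinator

Let $f_t(k)=n(k,t)/P(t)$ be the law of a gap. Theorem 1.2 gives the renewal equation

$$
\sum_{d\ge0}u_t(d)z^d=\Big(1-\sum_{k\ge1}f_t(k)z^k\Big)^{-1}. \tag{4.1}
$$

In [13] this relation was assumed as an approximation.

**Lemma 4.1.** *Suppose that $\Lambda_t\to\infty$ and that, for every $\lambda>0$,*

$$
\frac1{\Lambda_tP(t)}\sum_{d\ge0}u_t(d)\,e^{-\lambda d/\Lambda_t}\to\frac1{\phi(\lambda)}.
$$

*Suppose also that $\phi(\lambda)/\lambda$ tends to $1$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. Then $\phi$ is the Laplace exponent of a driftless subordinator, and $\Pi_t/\Lambda_t$ converges to the stationary version of its closed range. At continuity points of its Lévy tail,*

$$
\Lambda_t\sum_{k>y\Lambda_t}n(k,t)\to\bar\nu(y).
$$

*Proof.* Consider the compound Poisson process with Lévy measure $\Lambda_t\sum_kn(k,t)\,\delta_{k/\Lambda_t}$. Its range is the rescaled renewal set started at $0$. By (4.1), its Laplace exponent tends to $\phi$. Hence the processes converge in the Skorokhod topology, their closed ranges converge, and their Lévy tails converge at continuity points.

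The conditions on $\phi$ exclude killing and drift, and give $\int_0^\infty\bar\nu=1$. The first point of $\Pi_t$ at or after a given site lies at distance $k$ with probability $\sum_{j>k}n(j,t)$. After rescaling, this law converges to $\bar\nu(y)\,dy$, which is the delay of the stationary version. ∎

### 4.2 The case $q<q_c$

By (3.8), Lemma 4.1 applies with $\Lambda_t=\sqrt t$ and with $\phi$ as in Theorem 1.4(i). Indeed, the behaviour of $U$ at $\infty$ and at $0$ gives

$$
\phi(\lambda)\sim\lambda\quad(\lambda\to0),\qquad \phi(\lambda)\sim\frac{\lambda^\alpha}{A\,\Gamma(\alpha)}\quad(\lambda\to\infty).
$$

We have $\phi(\lambda)/\lambda=\int_0^\infty e^{-\lambda y}\bar\nu(y)\,dy$, and $\bar\nu$ is monotone. Karamata's Tauberian theorem therefore gives the stated behaviour of $\bar\nu$ at $0$.

The Hausdorff dimension of the range of a subordinator is almost surely the lower index of $\phi$ at infinity [2, Chapter 5]. Here that index is $\alpha$. This proves Theorem 1.4(i).

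### 4.3 The case $q\ge q_c$

Put $m_t=\sum_{0\le d\le\sqrt t}u_\infty(d)$. The sequence $u_\infty$ is regularly varying with index $-2\theta\le-1$. By Karamata's theorem, $m_t$ is slowly varying and

$$
\sqrt t\,P(t)=o(m_t). \tag{4.2}
$$

So $\Lambda_t=m_t/P(t)$ has index $\theta$, and $\Lambda_t/\sqrt t\to\infty$.

Fix $\varepsilon>0$, and split $\sum_du_t(d)e^{-\lambda d/\Lambda_t}$ into three ranges.

- For $d\le\eta\sqrt t$, with $\eta$ small and $t$ large, $u_t(d)/u_\infty(d)$ is within $\varepsilon$ of $1$. This follows from Proposition 3.3 for large $d$, and from $u_t(d)\to u_\infty(d)>0$ for bounded $d$. These terms contribute $(1+O(\varepsilon))\,m_t$.
- For $d\ge K\sqrt t$, with $K$ large, $u_t(d)/P(t)$ is within $\varepsilon$ of $1$. These terms contribute $(1+O(\varepsilon))\,m_t/\lambda$.
- The terms in between contribute $O(\sqrt t\,P(t))$ by (3.7). This is $o(m_t)$ by (4.2).

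Thus Lemma 4.1 applies with $\phi(\lambda)=\lambda/(1+\lambda)$. The corresponding Lévy measure is $e^{-y}dy$, and the stationary range is a Poisson process of unit rate. This proves Theorem 1.4(ii).

## 5 Applications

### 5.1 A Spitzer identity for the ring

We now use two colours, with initial density $p$ of $+$. On $\mathbb Z$, let $\Pi_t^+$ be the set of sites that are $+$ throughout $[0,t]$. On the ring of $M$ sites, let $\Pi^+$ be the set of sites that are $+$ forever. Write $u=u_\infty$, and define $f$ from $u$ by (4.1).

**Proposition 5.1.** *The set $\Pi_t^+$ is a stationary renewal process of density $pP(t)$. Its renewal sequence satisfies $p\,u_t\le u_t^+\le u_t$. On the ring,*

$$
a_M=\sum_{j=1}^Mj\,f(j)\,u(M-j), \tag{5.1}
$$

*or equivalently*

$$
\sum_{d\ge0}u(d)z^d=\exp\Big(\sum_{M\ge1}\frac{a_M}{M}z^M\Big).
$$

*Proof.* Cut at a finite set of sites that are initially $+$, as in Proposition 2.4. A walker formed from the bonds $i+1,\dots,j$ carries a wall exactly when the sites $i$ and $j$ had different initial colours.

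So no wall leaves a segment by time $t$ exactly when certain interior sites were initially $+$. These are the sites that separate the exits from each other and from the surviving walkers. There are $N_d(0,t)-1$ of them if no walker survives, and $N_d(0,t)$ otherwise. Attach to each segment the factor $p$ of one endpoint. This proves the claims on $\mathbb Z$, and shows that the factor of a segment is $u(d)$ when $t=\infty$.

On the ring, a nonempty set with cyclic gaps $d_1,\dots,d_k$ therefore lies in $\Pi^+$ with probability $\prod_iu(d_i)$. By inclusion–exclusion, $x$ and $x+j$ are consecutive points of $\Pi^+$ with probability $f(j)u(M-j)$. Summing over the gap that contains a fixed bond gives (5.1). The second form follows by logarithmic differentiation of (4.1). ∎

The second form has the shape of Spitzer's identity [15]. As a check, for $p=1/2$ we have $u(1)=1/2$, $u(2)=3/8$ and $u(3)=17/56$. Then (5.1) gives $2a_3=53/56$, which agrees with a direct calculation on the ring of three sites.

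### 5.2 Spins that never flip

To pass to the limit in (5.1) we must control the terms with $j$ close to $M$.

**Lemma 5.2.** *Let $\theta<1/2$. Let $T_\delta$ be the event that $\Pi^+$ is nonempty and lies in an arc of length $\delta M$. Then*

$$
\lim_{\delta\to0}\,\limsup_{M\to\infty}\,\mathbb P(T_\delta)=0.
$$

*Proof.* Fix $\varepsilon>0$ and $\delta<\eta<1/12$, and put $s=\varepsilon M^2$. Let $S$ be the set of sites of the ring that are $+$ throughout $[0,s]$. Let $D$ be the set of sites crossed by a wall after time $s$, so that $\Pi^+=S\setminus D$. On $T_\delta$, one of two events occurs:

- $E_1$: a nonempty subset of $S$ has diameter at most $\delta M$, and is farther than $\eta M$ from the rest of $S$.
- $E_2$: a point of $\Pi^+$ is within $\eta M$ of $D$.

*Comparison with the line.* Give an arc of length $3M/4$ the same clocks and colours as an interval of $\mathbb Z$. Start a walker at the midpoint of each of its two outer pieces of length $M/8$. With probability $1-O(\varepsilon)$, both stay in their pieces up to time $s$. The colours between them then agree in the two models. So on any fixed arc of length $M/2$, the set $S$ agrees with $\Pi_s^+$ outside an event of probability $C\varepsilon$.

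Put $G(x)=\sum_{0\le d\le x}u_s^+(d)$ and $I(x)=\int_0^xU$. By (3.8) and Proposition 5.1, for fixed $y>0$ and large $M$, $G(yM)$ is within constant factors of $\sqrt s\,P(s)\,I(y/\sqrt\varepsilon)$.

Two standard renewal bounds hold for $\Pi_s^+$. A gap exceeds $x$ with probability at most $1/G(x)$. The set meets a given interval of length $x\ge1$ with probability at most $CxP(s)/G(x)$.

*The event $E_1$.* On the line, the expected number of such isolated subsets starting in an interval of length $M$ is at most $MP(s)\,G(\delta M)/G(\eta M)^2$. Four arcs of length $M/2$ suffice to detect them on the ring. Hence

$$
\limsup_M\mathbb P(E_1)\le C\varepsilon+\frac{C\,I(\delta/\sqrt\varepsilon)}{\sqrt\varepsilon\;I(\eta/\sqrt\varepsilon)^2}.
$$

The last term tends to $0$ with $\delta$.

*The event $E_2$.* We claim that, for fixed $\varepsilon$, $\mathbb P(E_2)\to0$ whenever $M\to\infty$ and $\eta\to0$. By the mesh argument of Lemma 2.3, the number of walls at time $s$ is tight, and their rescaled spacings are bounded away from $0$ in probability. Along a subsequence, $S/M$ and the rescaled walls thus converge jointly in law to a compact set $S_\infty$ and finitely many distinct points.

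The set $S_\infty$ is Lebesgue null. To see this, note that $S$ only grows if $\varepsilon$ is replaced by $\varepsilon'<\varepsilon$. So the limiting probability that $S$ meets a given arc of length $yM$ is at most

$$
C\varepsilon'+\frac{Cy}{\sqrt{\varepsilon'}\;I(y/\sqrt{\varepsilon'})}.
$$

Since $I(x)\sim Ax^\alpha/\alpha$ with $\alpha=1-2\theta<1$, this tends to $0$ as $y\to0$ and then $\varepsilon'\to0$. Each fixed point therefore lies in $S_\infty$ with probability zero.

Given their positions at time $s$, the walls move independently of $S$. By Donsker's theorem they converge to finitely many annihilating Brownian motions, and the endpoints of their ranges converge too. Each limiting endpoint is one of countably many random variables:

- the maximum or minimum of one Brownian motion up to a positive rational time;
- the position at which two of them first meet.

Given the starting points, each of these has an absolutely continuous law. For a meeting position this holds because the sum of the two motions is independent of their difference. So almost surely no endpoint lies in $S_\infty$. On $E_2$, however, $S$ has a point within $\eta M+1$ of such an endpoint. This proves the claim.

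Now let $M\to\infty$, $\delta\to0$, $\eta\to0$ and $\varepsilon\to0$, in that order. ∎

*Proof of Theorem 1.5.* Suppose first that $\alpha=1-2\theta>0$. By Proposition 3.3, $u$ is regularly varying with index $\alpha-1$. Equation (4.1) and Karamata's Tauberian theorem give

$$
\sum_{i>j}f(i)\sim\frac{\sin\pi\alpha}{\pi}\,\frac1{j\,u(j)}.
$$

Consequently, for fixed $\delta>0$,

$$
\sum_{j\le(1-\delta)M}j\,f(j)\,u(M-j)\to\frac{\alpha\sin\pi\alpha}{\pi}\int_0^{1-\delta}x^{-\alpha}(1-x)^{\alpha-1}\,dx.
$$

The right side tends to $\alpha$ as $\delta\to0$. The remaining terms of (5.1) sum to at most $\mathbb P(T_\delta)$, so Lemma 5.2 gives $a_M\to\alpha$.

If $\theta\ge1/2$, we use that $a_M$ increases with $p$. Comparing with $p'\downarrow1/q_c$ gives $a_M\to0$. ∎

*Proof of Corollary 1.6.* A finite ring reaches consensus, so all spins that never flip have the same colour. Call a given colour $+$ and all the others $-$. The required probability is then $q\,a_M$, with $p=1/q$. For $q=2$ its limit is $2(1-\frac34)=\frac12$. For $q\ge3$ we have $\theta>1/2$, and the limit is $0$. ∎
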